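\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{fact}{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gibbs}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{A Counting Proof of Approximate Ultrametricity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{spin glasses, ultrametricity, Ghirlanda--Guerra identities, Ruelle cascades}

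\begin{abstract}
We give a short proof of Jagannath's theorem that random measures satisfying the Approximate Ghirlanda--Guerra identities split into nested clusters when their overlap laws converge. The proof starts from the identities and uses neither the Dovbysh--Sudakov representation nor an invariance principle. Panchenko's ultrametricity theorem is proved along the way. The argument rests on one computation: a replica stays isolated among $m$ others with probability of order $m^{-p}$. The inequality $p<1$ yields ultrametricity, and the inequality $p>0$ yields exhaustion. We also give a short proof that the masses of the clusters converge to the weights of a Ruelle Probability Cascade.
\end{abstract}

\maketitle

\section{Introduction}

According to M\'ezard, Parisi, Sourlas, Toulouse and Virasoro \cite{MPSTV}, the Gibbs measure of a mean field spin glass should break up into pure states arranged in a tree. Panchenko \cite{PanUlt} proved that the limiting overlaps are ultrametric whenever the Ghirlanda--Guerra identities \cite{GG} hold. At finite volume, pure states were first built by Talagrand \cite{TalPure}, under additional hypotheses. Jagannath \cite{Jag} then built the whole hierarchy, and showed that its masses approach those of a Ruelle Probability Cascade \cite{Rue}.

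Jagannath's proof has two parts. The first, which he imports, passes from the identities to ultrametricity of the limit. It goes through the Dovbysh--Sudakov representation and Panchenko's invariance principles for random changes of density. (For overlaps with finitely many values, \cite{PanDisc} avoids the invariance principles but keeps the representation.) The second part returns from the limit to finite volume, by searching among many independent trees of sampled balls for one that nearly exhausts the measure. Chatterjee and Sloman \cite{CS} later obtained hierarchical clusters from asymptotic ultrametricity alone, using Szemer\'edi's regularity lemma. Yim \cite{Yim} replaced that lemma by a simple rule, related to the pivot algorithms of \cite{ACN,BGK}: sample a list of centers, and send each point to the first center close to it. The shortest route to Jagannath's theorem that we know from the literature is Panchenko's proof followed by Yim's construction.

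In this paper we remove the representation theorem and the invariance principles from that route. They serve to prove that a configuration of replicas can be extended by a duplicate of one of its members \cite[Theorem 4]{PanUlt}. We prove this by counting. If no duplicate existed, exchangeability would allow that member to stay isolated among $m$ replicas with probability only $O(1/m)$, whereas the identities give a probability of order $m^{-p}$ with $p<1$. The same formula shows that Yim's clusters exhaust the measure. The resulting proof of the main theorem uses no result from the theory of spin glasses or of exchangeable arrays.

The definitions are in Section \ref{sec:def} and the theorems in Section \ref{sec:results}. Section \ref{sec:outline} outlines the proofs and says which steps are borrowed. The main theorem is proved in Sections \ref{sec:gg} and \ref{sec:clusters}, and the convergence of the masses in Section \ref{sec:cascades}. The Appendix recalls the cascades.

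\subsection{The Notion of Approximate Ultrametricity}\label{sec:def}
The definitions are those of \cite{Jag}. Let $B$ be the closed unit ball of $\ell_2$. We call the inner product $x\cdot y$ the \emph{overlap} of $x$ and $y$. For $r,m\in\N$, consider the trees
\[
\cA_r=\bigcup_{k=0}^r\N^k,\qquad \tau_m=\bigcup_{k=0}^r[m]^k,
\]
rooted at the empty word $\emptyset$. The depth $|\alpha|$ of a vertex is its length, and its children are the words $\alpha j$. We write $\beta\preceq\alpha$ if $\beta$ is a prefix of $\alpha$, and $\alpha\wedge\beta$ for the longest common prefix.

\begin{defn}
Let $\zeta$ be a probability measure on $[-1,1]$. A sequence $0<q_1<\dots<q_r\le1$ is \emph{$\zeta$-admissible} if no $q_k$ is an atom of $\zeta$, if $\zeta[q_k,q_{k+1}]>0$ for $1\le k<r$, and if $\zeta[0,q_1]$ and $\zeta[q_r,1]$ both lie in $(0,1)$. We put $q_0=0$.
\end{defn}

\begin{defn}\label{def:au}
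Random probability measures $\mu_N$ on $B$ are \emph{regularly approximately ultrametric} with respect to $\zeta$ if, for every $\zeta$-admissible $\{q_k\}_{k=1}^r$, there are deterministic sequences $m_N\to\infty$ and $a_N,b_N,\eps_N\to0$ for which the following holds. With probability tending to one there are Borel sets $(C_\alpha)_{\alpha\in\tau_{m_N}}$, called \emph{clusters}, such that:
\begin{enumerate}
\item $C_\alpha\subset C_\beta$ if $\beta\preceq\alpha$, and $C_\alpha\cap C_\beta=\varnothing$ if neither vertex is a prefix of the other;
\item $\sum_{|\alpha|=k}\mu_N(C_\alpha)\ge1-\eps_N$ for each $k\in[r]$;
\item $0\le\mu_N(C_\alpha)-\sum_{j\le m_N}\mu_N(C_{\alpha j})\le\eps_N$ whenever $|\alpha|<r$;
\item for each $\alpha$,
\[
\mu_N^{\otimes2}\{(x,y)\in C_\alpha\times C_\alpha: x\cdot y\le q_{|\alpha|}-a_N\}\le b_N;
\]
\item for distinct vertices $\gamma,\eta$ of depth $k$ with the same parent,
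\[
\mu_N^{\otimes2}\{(x,y)\in C_\gamma\times C_\eta: x\cdot y\ge q_k+a_N\}\le b_N.
\]
\end{enumerate}
\end{defn}

\subsection{Statement of main results}\label{sec:results}
Given $\mu_N$, let $\sigma^1,\sigma^2,\dots$ be independent samples from it, called \emph{replicas}, and let $\gibbs{\cdot}_N$ denote the average over them. Put $R_{ij}=\sigma^i\cdot\sigma^j$ and $R^n=(R_{ij})_{i,j\le n}$. Let $P_N$ be the law of the array $(R_{ij})$ under $\E\gibbs{\cdot}_N$, and let $\zeta_N$ be the law of $R_{12}$.

\begin{defn}
The sequence $\mu_N$ satisfies the \emph{Approximate Ghirlanda--Guerra identities} if, for all $n$, all bounded Borel $f$ and all continuous $\psi$,
\begin{equation}\label{eq:aggi}
n\E\gibbs{f(R^n)\psi(R_{1,n+1})}_N-\E\gibbs{f(R^n)}_N\E\gibbs{\psi(R_{12})}_N-\sum_{j=2}^n\E\gibbs{f(R^n)\psi(R_{1j})}_N\longrightarrow0.
\end{equation}
\end{defn}

Here is the main theorem of \cite{Jag}.

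\begin{thm}\label{thm:main}
Let $\mu_N$ be random probability measures on $B$ that satisfy the Approximate Ghirlanda--Guerra identities, and suppose that $\zeta_N\to\zeta$ weakly. Then $\mu_N$ is regularly approximately ultrametric with respect to $\zeta$. Moreover, $b_N$ can be taken to bound the measure of the union of all the sets in \textup{(4)} and \textup{(5)}.
\end{thm}

As in \cite{Jag}, the clusters are built from auxiliary samples of $\mu_N$. Record the masses of the clusters built in Section \ref{sec:clusters} as an array indexed by $\cA_r$, with zeros outside $\tau_{m_N}$. Put this array in \emph{standard order}: starting at the root, sort the children of each vertex by decreasing mass, moving their subtrees with them and breaking ties by index. Call the result $Y^N$. The companion theorem of \cite{Jag} identifies its limit.

\begin{thm}\label{thm:rpc}
Under the same hypotheses, $Y^N$ converges in law, in the product space $[0,1]^{\cA_r}$, to the weights in standard order of the Ruelle Probability Cascade with parameters $\theta_k=\zeta[0,q_k)$, $k\in[r]$.
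\end{thm}

In \cite{Jag} the same cascade is described by the increments $\zeta[q_k,q_{k+1}]$ of these parameters. We do not revisit the rates of convergence or the applications given there.

\section{Preliminaries}

From now on we assume the hypotheses of Theorem \ref{thm:main} and fix a $\zeta$-admissible sequence $\{q_k\}_{k=1}^r$.

\subsection{Limits of overlap arrays}

\begin{defn}
Let $R=(R_{ij})_{i,j\ge1}$ be a random symmetric, positive semidefinite array with entries in $[-1,1]$. Suppose that it is \emph{exchangeable}, meaning that its law is invariant under finite permutations of the indices. Put $\cF_n=\sigma(R_{ij}:i<j\le n)$, and let $\nu$ be the law of $R_{12}$. We call $R$ a \emph{GG array with overlap law $\nu$} if, for all $i\le n$ and all Borel sets $I$,
\begin{equation}\label{eq:gg}
\prob(R_{i,n+1}\in I\mid\cF_n)=\frac1n\Big(\nu(I)+\#\{j\le n: j\ne i,\ R_{ij}\in I\}\Big).
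\end{equation}
A \emph{threshold event} is an event determined by finitely many of the indicators $\one\{R_{ij}\ge q_k\}$ with $i\ne j$ and $k\in[r]$.
\end{defn}

\begin{lem}\label{lem:limit}
GG arrays with overlap law $\zeta$ exist. If a threshold event $E$ has the same probability for all of them, then $P_N(E)$ converges to that probability.
\end{lem}

\begin{proof}
By compactness of $[-1,1]^{\N\times\N}$, every subsequence of $P_N$ has a weak limit point $P$. Symmetry, positive semidefiniteness and exchangeability pass to $P$, and so does \eqref{eq:aggi} for continuous $f$ and $\psi$. Products of continuous functions determine a measure, so \eqref{eq:gg} holds with $\nu=\zeta$ for $i=1$. It holds for all $i$ by exchangeability. The boundary of $E$ lies in a finite union of sets $\{R_{ij}=q_k\}$ with $i\neq j$, and these are $P$-null. Hence $P_N(E)\to P(E)$ along any subsequence converging to $P$.
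\end{proof}

\subsection{Outline of Proofs of Main Results}\label{sec:outline}
Lemma \ref{lem:isolation} computes the probability that a replica stays isolated. This is a standard iteration of the identities; see \cite[Section 2.4]{PanBook}, and \cite[Appendix B]{PanPotts} for a recent use of the underlying P\'olya urn. The new step is to deduce Panchenko's duplication property from it, in Lemma \ref{lem:dup}. Our comparison of $m^{-p}$ with $m^{-1}$ can be seen as a counting version of the comparison of $e^{-ps}$ with $e^{-s}$ that he obtains from a change of density with parameter $s$. The passage from duplication to ultrametricity is his barycenter argument \cite[Section 3]{PanUlt}.

The clusters in Section \ref{sec:clusters}, and the idea of charging each misplaced pair to a triangle containing a center, are those of Yim \cite{Yim}. Lemma \ref{lem:isolation} supplies the exhaustion, and the indices of the centers supply the regular tree.

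For Theorem \ref{thm:rpc} we write moments of masses as probabilities of overlap events, as Jagannath does for sampled balls. Here this can be done for the clusters themselves, so it only remains to sort them. The Poisson--Dirichlet identities and the uniqueness part of the Dovbysh--Sudakov theorem, both used in \cite{Jag}, are not needed.

\section{Consequences of the Ghirlanda--Guerra Identities}\label{sec:gg}

In this section $R$ is a GG array with overlap law $\nu$.

\subsection{Isolation and duplication}

\begin{lem}\label{lem:isolation}
Let $t\in\R$ and $p=\prob(R_{12}\ge t)$. Let $A\in\cF_n$ be an event on which $R_{in}<t$ for all $i<n$. For $m\ge n$, put $A_m=A\cap\{R_{nj}<t\text{ for all }n<j\le m\}$. Then
\[
\prob(A_m)=\prob(A)\prod_{j=n}^{m-1}\Big(1-\frac pj\Big).
\]
If $p<1$, the product lies between two positive constant multiples of $m^{-p}$.
\end{lem}

\begin{proof}
The event $A_m$ belongs to $\cF_m$, and on it $R_{nj}<t$ for every $j\le m$ other than $n$. By \eqref{eq:gg}, $\prob(R_{n,m+1}\ge t\mid\cF_m)=p/m$ on $A_m$. Thus $\prob(A_{m+1})=(1-p/m)\prob(A_m)$. The last claim follows from $\log(1-p/j)=-p/j+O(j^{-2})$.
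\end{proof}

A \emph{pattern below $t$} on $n\ge2$ indices is a family of Borel sets $I_{ij}=I_{ji}\subset(-\infty,t)$, for distinct $i,j\le n$. It is \emph{feasible} if, with positive probability, $R_{ij}\in I_{ij}$ for all such $i,j$. To \emph{duplicate} the index $l$ is to add an index $n+1$, with
\[
I_{i,n+1}=I_{il}\quad(i\le n,\ i\ne l),\qquad I_{l,n+1}=(-\infty,t).
\]
The result is again a pattern below $t$.

\begin{lem}\label{lem:dup}
Duplicating an index of a feasible pattern gives a feasible pattern.
\end{lem}

\begin{proof}
By exchangeability we may take $l=n$. Let $A$ be the event that the original pattern occurs. Since $\prob(A)>0$ and $R_{12}<t$ on $A$, we have $p=\prob(R_{12}\ge t)<1$. Call an index $j\ge n$ a \emph{match} if $R_{ij}\in I_{in}$ for all $i<n$. On $A$, the index $n$ is a match.

Suppose that the new pattern is not feasible. Exchanging $n+1$ with any $j>n$, we see that almost surely on $A$, no $j>n$ with $R_{nj}<t$ is a match. So, almost surely on the event $A_m$ of Lemma \ref{lem:isolation}, $n$ is the only match in $\{n,\dots,m\}$. The $m-n+1$ events ``$j$ is the only match in $\{n,\dots,m\}$'' are disjoint, and by exchangeability they are equally likely. Therefore
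\[
\prob(A_m)\le\frac1{m-n+1}.
\]
By Lemma \ref{lem:isolation}, $\prob(A_m)$ is at least a positive constant times $m^{-p}$. As $p<1$, this is impossible for large $m$.
\end{proof}

\subsection{Ultrametricity and positivity}
We now recover Panchenko's theorem \cite{PanUlt} and Talagrand's positivity principle \cite{TalBook}. The latter is needed in Theorem \ref{thm:main} only for property (4) at the root.

\begin{prop}\label{prop:ultra}
Almost surely, $R_{12}\ge\min(R_{13},R_{23})$ and $R_{12}\ge0$.
\end{prop}

\begin{proof}
Suppose that the first claim fails. After exchanging $1$ and $2$ if necessary, the support of the law of $(R_{12},R_{13},R_{23})$ contains a point $(a,b,c)$ with $a<b\le c$. For $\eps>0$, the open intervals of radius $\eps$ around $a,b,c$ form a feasible pattern below $c+\eps$. Duplicate the index $2$, and then the index $3$, $m-1$ times each. The resulting pattern is feasible, so some positive semidefinite matrix with entries in $[-1,1]$ realizes it. Writing this matrix as a Gram matrix, we obtain vectors $z,x_1,\dots,x_m,y_1,\dots,y_m$ of norm at most one, with all pairwise overlaps below $c+\eps$, such that
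\[
z\cdot x_i<a+\eps,\qquad z\cdot y_j>b-\eps,\qquad x_i\cdot y_j>c-\eps\qquad(i,j\le m).
\]
The averages $\bar x$ and $\bar y$ satisfy $\|\bar x\|^2,\|\bar y\|^2\le c+\eps+2/m$ and $\bar x\cdot\bar y\ge c-\eps$. Hence
\[
b-a-2\eps\le z\cdot(\bar y-\bar x)\le\|\bar y-\bar x\|\le2\sqrt{\eps+1/m}.
\]
This is false when $\eps$ is small and $m$ is large.

If the second claim fails, then $I_{12}=(-\infty,t)$ is a feasible pattern for some $t<0$. Duplication gives $m$ vectors of norm at most one with pairwise overlaps below $t$. The squared norm of their sum is at most $m+m(m-1)t$, which is negative for large $m$.
\end{proof}

\section{Exhausting Sets and Hierarchical Clustering}\label{sec:clusters}

\subsection{Construction of the clusters}\label{sec:construction}
Given a sequence of \emph{centers} $\rho^1,\rho^2,\dots\in B$, define for $x\in B$, $k\in[r]$ and $\alpha\in\cA_r$
\begin{equation}\label{eq:clusters}
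L_k(x)=\inf\{i: x\cdot\rho^i\ge q_k\},\qquad
C_\alpha=\{x\in B: L_k(x)=\alpha_k\text{ for all }1\le k\le|\alpha|\}.
\end{equation}
Here $\inf\varnothing=\infty$. Note that $C_\emptyset=B$ and $L_1\le\dots\le L_r$. Call a triple of points \emph{defective} if, for some $k\in[r]$, exactly two of its three overlaps are at least $q_k$. For $m\in\N$, put
\[
D_m=\{x: L_r(x)>m\},\qquad T_m=\{(x,y): (x,y,\rho^i)\text{ is defective for some }i\le m\}.
\]

\begin{lem}\label{lem:clusters}
For any centers and any $m$, the sets $(C_\alpha)_{\alpha\in\tau_m}$ have property \textup{(1)} of Definition \ref{def:au}, and they have properties \textup{(2)} and \textup{(3)} with $\mu_N(D_m)$ in place of $\eps_N$. If $a_N>0$, then the sets of pairs in \textup{(4)} with $\alpha\neq\emptyset$, and those in \textup{(5)}, are all contained in $T_m$.
\end{lem}

\begin{proof}
Property (1) is immediate from \eqref{eq:clusters}. A point outside $D_m$ has $L_k\le m$ for all $k$, so it lies in a cluster of $\tau_m$ at every depth. This gives (2) and (3).

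Let $x,y\in C_\alpha$ with $|\alpha|=k\ge1$ and $x\cdot y<q_k$. Both points have overlap at least $q_k$ with $\rho^{\alpha_k}$, so $(x,y,\rho^{\alpha_k})$ is defective.

Let $x\in C_\gamma$ and $y\in C_\eta$ be as in (5), so that $x\cdot y\ge q_k$, and say $\gamma_k<\eta_k$. Then $x\cdot\rho^{\gamma_k}\ge q_k>y\cdot\rho^{\gamma_k}$, so $(x,y,\rho^{\gamma_k})$ is defective.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Given $\mu_N$, draw the centers independently from $\mu_N$. Expectations below include the centers.

Let $\delta_N$ be the probability that three replicas form a defective triple. This is a threshold event, and by Proposition \ref{prop:ultra} and exchangeability it is null for every GG array. So $\delta_N\to0$ by Lemma \ref{lem:limit}. Put $m_N=\lceil(\delta_N+1/N)^{-1/2}\rceil$. Then $m_N\to\infty$, and a union bound gives
\[
\E\mu_N^{\otimes2}(T_{m_N})\le m_N\delta_N\longrightarrow0.
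\]

Next let $p=\zeta[q_r,1]$, which lies in $(0,1)$ by admissibility. For fixed $m$, Lemma \ref{lem:limit} and the case $n=1$ of Lemma \ref{lem:isolation} give
\[
\E\mu_N(D_m)=P_N(R_{1j}<q_r\text{ for all }2\le j\le m+1)\longrightarrow\prod_{j=1}^m\Big(1-\frac pj\Big)=O(m^{-p}).
\]
The sets $D_m$ decrease with $m$, so $\E\mu_N(D_{m_N})\to0$.

Finally, $\zeta[-1,0)=0$ by Lemma \ref{lem:limit} and Proposition \ref{prop:ultra}. Hence $\zeta_N[-1,-a_N]\to0$ if $a_N>0$ tends to zero slowly enough. Altogether,
\[
X_N=\mu_N(D_{m_N})+\mu_N^{\otimes2}(T_{m_N})+\mu_N^{\otimes2}\{x\cdot y\le-a_N\}
\]
satisfies $\E X_N\to0$. Put $\eps_N=b_N=(\E X_N)^{1/2}+1/N$. By Markov's inequality, $X_N\le\eps_N$ with probability at least $1-\eps_N$. On this event, Lemma \ref{lem:clusters} gives (1)--(5) and the bound on the union; the last term of $X_N$ accounts for (4) at the root. By Fubini's theorem, the probability that $\mu_N$ admits such centers is also at least $1-\eps_N$. \qed

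\section{Convergence to Ruelle Cascades}\label{sec:cascades}

Since $\zeta[-1,0)=0$, admissibility gives $0<\theta_1<\dots<\theta_r<1$ and $\zeta[q_k,1]=1-\theta_k$. Let $G=\sum_{\alpha\in\N^r}v_\alpha\delta_{h_\alpha}$ be the cascade with these parameters, as described in the Appendix. We will apply the construction \eqref{eq:clusters} to both $\mu_N$ and $G$ and compare the results.

\subsection{Convergence of threshold events}
The next lemma is a form of the uniqueness theorem of Baffioni and Rosati \cite{BR}. We include the proof.

\begin{lem}\label{lem:unique}
For a GG array with overlap law $\nu$, the probability of a threshold event depends only on the numbers $\nu[q_k,1]$, $k\in[r]$.
\end{lem}

\begin{proof}
Let $\cG_n\subset\cF_n$ be generated by the indicators $\one\{R_{ij}\ge q_k\}$ with $i<j\le n$, and put $E_{i,k}=\{R_{i,n+1}\ge q_k\}$ for $i\le n$. By \eqref{eq:gg}, $\prob(E_{i,k}\mid\cG_n)$ is determined by $\nu[q_k,1]$ and these indicators. Let $k\le l$. By Proposition \ref{prop:ultra}, up to null sets, $E_{i,k}\cap E_{j,l}$ equals $E_{j,l}$ when $i=j$ or $R_{ij}\ge q_k$, and is empty otherwise. So on each atom of $\cG_n$ the events $E_{i,k}$, together with the empty event, are closed under intersection. Their conditional probabilities therefore determine their conditional joint law. The lemma follows by induction on $n$.
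\end{proof}

The overlap array of $G$ is a GG array with $\prob(R_{12}\ge q_k)=1-\theta_k=\zeta[q_k,1]$. By Lemmas \ref{lem:limit} and \ref{lem:unique}, for every threshold event $E$,
\begin{equation}\label{eq:threshold}
P_N(E)\longrightarrow\E G^{\otimes\infty}(E).
\end{equation}

\subsection{Proof of Theorem \ref{thm:rpc}}
Let $W^N_\alpha=\mu_N(C_\alpha)\one\{\alpha\in\tau_{m_N}\}$, with centers drawn from $\mu_N$. Let $W_\alpha=G(C_\alpha)$ for all $\alpha\in\cA_r$, with centers drawn from $G$.

Fix vertices $\alpha^1,\dots,\alpha^s\in\tau_m$, not necessarily distinct. Once $m_N\ge m$,
\[
\E\prod_{i\le s}W^N_{\alpha^i}=\prob(\sigma^i\in C_{\alpha^i}\text{ for all }i\le s).
\]
The event on the right is a threshold event for the $s+m$ replicas $\sigma^1,\dots,\sigma^s,\rho^1,\dots,\rho^m$. By \eqref{eq:threshold}, all joint moments of $W^N$ converge to those of $W$. So $W^N\to W$ in law in $[0,1]^{\cA_r}$.

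We now identify $W$. Almost surely every atom of $G$ occurs among the centers. Also, $h_\alpha\cdot h_\beta\ge q_k$ if and only if $|\alpha\wedge\beta|\ge k$. Thus $L_k(h_\alpha)$ is finite, and $L_k(h_\alpha)=L_k(h_\beta)$ if and only if $|\alpha\wedge\beta|\ge k$. It follows that $W$ is the tree of weights $v$, relabeled and padded with zeros, and so $W$ and $v$ agree once they are put in standard order. In particular, if $|\alpha|<r$ and $W_\alpha>0$, then $W_\alpha=\sum_jW_{\alpha j}$, and the positive terms of this sum are distinct and infinite in number.

It remains to check that sorting preserves the convergence. By Skorokhod's representation theorem we may assume that $W^N\to W$ coordinatewise almost surely. Fix $\alpha$ with $|\alpha|<r$ and $W_\alpha>0$. Since $\sum_jW^N_{\alpha j}\le W^N_\alpha$,
\[
\limsup_{N\to\infty}\ \sup_{j>J}W^N_{\alpha j}\le\lim_{N\to\infty}\Big(W^N_\alpha-\sum_{j\le J}W^N_{\alpha j}\Big)=\sum_{j>J}W_{\alpha j},
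\]
and the right side tends to zero as $J\to\infty$. Hence, for each $i$, the $i$-th heaviest child of $\alpha$ is the same vertex for $W^N$ as for $W$ when $N$ is large. By induction on the depth, each fixed coordinate of the two sorted arrays is eventually read from the same vertex. So $Y^N$ converges coordinatewise to $v$ in standard order. \qed

\begin{rem}
Definition \ref{def:au} allows empty clusters, but they can be avoided. Put the clusters in standard order and keep only those indexed by $\tau_m$. For fixed $m$, Theorem \ref{thm:rpc} shows that they all have positive mass with probability tending to one. It also shows that the total mass of the leaves converges in law, to a limit that tends to one as $m\to\infty$. If $m$ grows slowly enough with $N$, then both theorems hold for these clusters, with a new $\eps_N\to0$.
\end{rem}

\section*{Appendix}

\subsection*{Ruelle Probability Cascades}
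Fix $0<\theta_1<\dots<\theta_r<1$. For $k\in[r]$ and $\alpha\in\N^{k-1}$, let $u_{\alpha1}>u_{\alpha2}>\cdots$ be the points of a Poisson process on $(0,\infty)$ with intensity $\theta_kx^{-1-\theta_k}\,dx$, independently for different $\alpha$. For a leaf $\alpha\in\N^r$, put
\[
w_\alpha=\prod_{\emptyset\ne\beta\preceq\alpha}u_\beta,\qquad v_\alpha=\frac{w_\alpha}{\sum_{\beta\in\N^r}w_\beta}.
\]
The weight $v_\alpha$ of any other vertex is the sum of the weights of the leaves below it. Take orthonormal vectors $(e_\beta)_{\beta\in\cA_r}$ in $\ell_2$, and for each leaf set
\[
h_\alpha=\sum_{\emptyset\ne\beta\preceq\alpha}(q_{|\beta|}-q_{|\beta|-1})^{1/2}e_\beta,
\]
so that $h_\alpha\cdot h_\beta=q_{|\alpha\wedge\beta|}$. The cascade is the random measure $G=\sum_{\alpha\in\N^r}v_\alpha\delta_{h_\alpha}$. We quote the following standard properties from \cite[Section 2.3]{PanBook}. They are used only for Theorem \ref{thm:rpc}.

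\begin{fact}
The sum $\sum_{\beta\in\N^r}w_\beta$ is almost surely finite. Under $\E G^{\otimes\infty}$, the overlap array satisfies \eqref{eq:gg}, and $\prob(R_{12}<q_k)=\theta_k$ for each $k\in[r]$.
\end{fact}

All the weights are positive. Siblings have distinct weights almost surely, because for $i\ne j$ the ratio $v_{\alpha i}/v_{\alpha j}$ is the product of $u_{\alpha i}/u_{\alpha j}$, whose law has no atoms, and an independent positive factor.

\begin{thebibliography}{99}

\bibitem{ACN} N. Ailon, M. Charikar and A. Newman. Aggregating inconsistent information: ranking and clustering. \emph{J. ACM} 55(5), Article 23, 2008.

\bibitem{BR} F. Baffioni and F. Rosati. Some exact results on the ultrametric overlap distribution in mean field spin glass models (I). \emph{Eur. Phys. J. B} 17:439--447, 2000.

\bibitem{BGK} F. Bonchi, D. Garc\'ia-Soriano and K. Kutzkov. Local correlation clustering. arXiv:1312.5105, 2013.

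\bibitem{CS} S. Chatterjee and L. Sloman. Average Gromov hyperbolicity and the Parisi ansatz. \emph{Adv. Math.} 376:107417, 2021.

\bibitem{GG} S. Ghirlanda and F. Guerra. General properties of overlap probability distributions in disordered spin systems. Towards Parisi ultrametricity. \emph{J. Phys. A} 31:9149--9155, 1998.

\bibitem{Jag} A. Jagannath. Approximate ultrametricity for random measures and applications to spin glasses. \emph{Comm. Pure Appl. Math.} 70:611--664, 2017. arXiv:1412.7076.

\bibitem{MPSTV} M. M\'ezard, G. Parisi, N. Sourlas, G. Toulouse and M. Virasoro. Replica symmetry breaking and the nature of the spin glass phase. \emph{J. Physique} 45:843--854, 1984.

\bibitem{PanDisc} D. Panchenko. Ghirlanda--Guerra identities and ultrametricity: an elementary proof in the discrete case. \emph{C. R. Math.} 349:813--816, 2011.

\bibitem{PanUlt} D. Panchenko. The Parisi ultrametricity conjecture. \emph{Ann. of Math. (2)} 177:383--393, 2013. arXiv:1112.1003.

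\bibitem{PanBook} D. Panchenko. \emph{The Sherrington--Kirkpatrick Model}. Springer, 2013.

\bibitem{PanPotts} D. Panchenko. The M\'ezard--Parisi formula for diluted Potts models. arXiv:2611.20345, 2026.

\bibitem{Rue} D. Ruelle. A mathematical reformulation of Derrida's REM and GREM. \emph{Comm. Math. Phys.} 108:225--239, 1987.

\bibitem{TalBook} M. Talagrand. \emph{Spin Glasses: A Challenge for Mathematicians}. Springer, 2003.

\bibitem{TalPure} M. Talagrand. Construction of pure states in mean field models for spin glasses. \emph{Probab. Theory Related Fields} 148:601--643, 2010.

\bibitem{Yim} J.-H. Yim. A quantitative tree-likeness bound from average hyperbolicity. arXiv:2609.18023, 2026. Another version is titled \emph{A square-root tree-likeness bound from average hyperbolicity}.

\end{thebibliography}

\end{document}
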